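\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grid}[1]{\tfrac{1}{#1}\Z}

\title{Subgame Perfect Equilibria in Timed Games\\ with Quantitative Reachability Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider turn-based games played on a timed automaton by several players, each of whom wants to reach his own target as early as possible. We ask whether there is a subgame perfect equilibrium (SPE) whose arrival times lie in given intervals. This problem has been solved on finite graphs, and on timed automata when the players only care whether they arrive. We settle it for timed automata with arrival times: it is NEXPTIME-complete. The upper bound holds for any number of players and clocks, covers $\eps$-SPEs, and needs no non-Zenoness assumption. The lower bound holds for three players and for the mere existence of an SPE. We also show that the problem is EXPTIME-complete for Nash equilibria, and that it is undecidable for SPEs when time is replaced by nonnegative weights that depend on the player, already with three players, one clock, and urgent locations. The main algorithm rests on a doubly exponential bound on the deadlines that credible threats can impose.
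\end{abstract}

\section{Introduction}

\emph{Two-player zero-sum timed games}, played on timed automata~\cite{AD94}, are the standard model for the synthesis of real-time controllers. Their most basic quantitative objective is to reach a target as early as possible. Asarin and Maler~\cite{AM99} solved these games under a non-Zenoness assumption, and Jurdzi\'nski and Trivedi~\cite{JT07} proved that they are EXPTIME-complete in general. The zero-sum view fits poorly when several components share a system and each has its own task to finish. This situation calls for \emph{multiplayer timed games}, in which every player minimizes his own arrival time.

The solutions of such games are equilibria. In a \emph{Nash equilibrium} (NE), no player can arrive earlier by changing his strategy alone. An NE may rely on a threat that would delay the very player who makes it. A \emph{subgame perfect equilibrium} (SPE) excludes such threats, because it must remain an NE after every history.

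Two cases are understood. On finite graphs whose edges last one time unit, the existence of an SPE with constrained arrival times is PSPACE-complete~\cite{BBGRB20}. On timed automata with Boolean reachability objectives, the corresponding problem is EXPTIME-complete~\cite{BG20}. The latter result passes to the region graph, which does not preserve arrival times. To our knowledge, even decidability was open for timed games in which arrival times matter.

\paragraph{Main contributions}
We determine the complexity of the \emph{constrained existence problem} in these games. Since a best delay need not exist in dense time, we also allow a tolerance $\eps\ge 0$.
\begin{itemize}
\item The problem is \emph{NEXPTIME-complete} for $\eps$-SPEs, with $\eps$ part of the input. It is already NEXPTIME-hard to decide whether a three-player game has an SPE at all.
\item The problem is \emph{EXPTIME-complete} for $\eps$-NEs. Thus arrival times alone, like subgame perfection alone, keep the problem in EXPTIME.
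\item The problem is \emph{undecidable} for SPEs if each player has his own nonnegative weights, even with three players and one clock (urgent locations being allowed). Zero-sum weighted timed games with one clock are decidable~\cite{BLMR06}.
\end{itemize}

\paragraph{Related work and additional contributions}
NEs of timed games with Boolean reachability objectives are studied in~\cite{BBM10}, and NEs of timed congestion games in~\cite{AGK18}. On finite graphs with quantitative reachability objectives an SPE always exists~\cite{BBDG13}, so that our existence problem is trivial there.

We use two techniques from untimed games. The first describes equilibrium outcomes by a fixpoint that eliminates unsustainable plays or payoffs~\cite{BBMR15,FP17,BBGR18}. Our labelings are variants of those of~\cite{BBGRB20} and of the requirements used for $\eps$-SPEs in~\cite{BRB21}. The second certifies an equilibrium by one punishment per deviation, as in Abreu's penal codes~\cite{Abreu88} and the symbolic witnesses of~\cite{BBGR18}. We handle dense time with timed automorphisms~\cite{BL12,CLP20}. Our reductions use the encoding of truth assignments by primes~\cite{SM73}, of a tape by clocks~\cite{AD94}, and of two counters by one clock~\cite{BLM08}.

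What is new is the analysis of the fixpoint in dense time, and the way in which threats are made to compute. We show that all finite deadlines in the fixpoint are at most doubly exponential. This order is attained: there are timed games of size polynomial in $b$ where the largest cost of a player in an SPE is finite and exceeds $2^{2^b}$. A single arrival time can then encode exponentially many bits, which is the source of NEXPTIME-hardness.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} defines the games and the problem. Section~\ref{sec:charac} characterizes the outcomes of $\eps$-SPEs by a fixpoint and bounds its size. Section~\ref{sec:compl} proves the complexity results, and Section~\ref{sec:conc} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Multiplayer timed games}
A \emph{timed game} has a set $\Pi=\{1,\dots,n\}$ of players, a finite set $X$ of clocks, a finite set of locations, each owned by one player, an initial location $\ell_0$, and a set $F_i$ of target locations for each player $i$. It has finitely many edges $(\ell,g,Y,\ell')$, where $Y\subseteq X$ is the set of clocks to reset and the guard $g$ is a conjunction of tests $x\bowtie c$, with ${\bowtie}\in\{<,\le,=,\ge,>\}$ and $c\in\N$ written in binary. Let $M$ be the largest constant in the guards, or $0$ if there is none. A \emph{sink} is a location whose only edge is an unguarded loop.

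We work with absolute time. A \emph{state} is a tuple $s=(\ell,I,t,r)$. Here $\ell$ is a location, $I=I(s)$ is the set of players who have already arrived, and $t=t(s)\in\R$ is the current time. For $x\in X$, the entry $r(x)\in[t-M,t]\cup\{-\infty\}$ is the time of the last reset of $x$, replaced by $-\infty$ once $x$ exceeds $M$. The \emph{dates} of $s$ are $t$ and the finite $r(x)$.

The owner of $\ell$ chooses a delay $d\ge0$ and an edge $(\ell,g,Y,\ell')$ such that the values $t+d-r(x)$ satisfy $g$. This gives the \emph{successor} $(\ell',I\cup\{j\mid \ell'\in F_j\},t+d,r')$. Here $r'(x)=t+d$ for $x\in Y$, and for the other clocks $r'(x)$ is $r(x)$ if $r(x)\ge t+d-M$ and $-\infty$ otherwise.

The initial state is $s_0=(\ell_0,\{j\mid\ell_0\in F_j\},0,0)$. Let $S$ be the set of states reachable from the translates of $s_0$ in time, and $S_i$ the set of those owned by $i$. As usual, we assume that every state of $S$ has a successor.

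A \emph{play} $\rho=\rho_0\rho_1\dots$ is an infinite sequence of successive states, and a \emph{history} is a finite one. We write $\rho_{<k}$, $\rho_{\le k}$ and $\rho_{\ge k}$ for prefixes and suffixes. The cost of $\rho$ for player $i$ is his \emph{arrival time} $T_i(\rho)$. It is $t(\rho_k)$ for the least $k$ with $i\in I(\rho_k)$, and $\infty$ if there is no such $k$. As in~\cite{JT07}, time need not diverge along a play. Note that
\begin{equation}\label{eq:suffix}
T_i(\rho_{\ge k})=\max\bigl(T_i(\rho),t(\rho_k)\bigr).
\end{equation}

\paragraph{Solution concepts}
A \emph{strategy} of player $i$ maps each history ending in $S_i$ to a successor of its last state. A profile $\sigma=(\sigma_i)_{i\in\Pi}$ determines one play from each state, its \emph{outcome}. The profile $\sigma_{\restriction h}$ is given by $\sigma_{\restriction h}(h')=\sigma(hh')$. We say that $\sigma$ \emph{holds $i$ to $\theta$} from $s$ if $T_i(\rho)\ge\theta$ for every play $\rho$ from $s$ in which all players other than $i$ follow $\sigma$.

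\begin{defi}[Equilibria]
Let $\eps\ge0$, and put $\infty-\eps=\infty$. A profile $\sigma$ with outcome $\rho$ from $s$ is an \emph{$\eps$-NE} from $s$ if it holds each player $i$ to $T_i(\rho)-\eps$. It is an \emph{$\eps$-SPE} from $s$ if $\sigma_{\restriction h}$ is an $\eps$-NE from $s'$ for every history $hs'$ that starts in $s$. We omit $\eps$ when it is $0$.
\end{defi}

\begin{example}\label{ex:first}
Player 1 owns $\ell_0$, which has an edge with guard $x>1$ to a sink in $F_1$, and an unguarded edge to $\ell_1$. Player 2 has no target. He owns $\ell_1$, whose only edge leads to the sink and has guard $x\ge c$. If $c=0$, the costs of player 1 in SPEs form the interval $[0,1]$. If $c=2$, there is no SPE: player 1 prefers the first edge, for which he has no best delay.
\end{example}

We will use the following well-known principle, see e.g.~\cite{BBMR15}. Its proof only needs that a finite cost is determined by a finite prefix, so it also applies to the auxiliary and weighted games of Section~\ref{sec:compl}.

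\begin{lemma}[One-shot deviations]\label{lem:oneshot}
A profile $\sigma$ is an SPE if and only if there is no history after which the player to move lowers his cost by changing this one move and following $\sigma$ afterwards.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume it, and consider in some subgame a play $\rho$ in which only $i$ deviates and in which he arrives at position $k$. Let $c_m$ be his cost when $\rho$ is followed up to position $m$ and $\sigma$ afterwards. Then $c_0\le c_1\le\dots\le c_k$, so the deviation does not help him.
\end{proof}

\paragraph{Constraint problem}
We study the following question and its analogue for $\eps$-NEs.

\begin{defi}[Constraint problem]
The input is a timed game, a rational $\eps\ge0$, and intervals $J_1,\dots,J_n\subseteq[0,\infty]$ with rational or infinite endpoints. The question is whether some $\eps$-SPE from $s_0$ has an outcome $\rho$ with $T_i(\rho)\in J_i$ for all $i$.
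\end{defi}

After multiplying all constants by a common denominator, we can and do assume that $\eps$ and the finite endpoints are integers. Table~\ref{tab:results} places our results next to the known ones.

\begin{table}[h]
\centering
\caption{Complexity of the constraint problem in timed games}\label{tab:results}
\medskip
\begin{tabular}{|l|l|l|}
\hline
Objective & NE & SPE\\ \hline\hline
Boolean reachability & EXPTIME-c.~\cite{BBM10} & EXPTIME-c.~\cite{BG20}\\ \hline
Arrival time & EXPTIME-c. (Thm.~\ref{thm:ne}) & NEXPTIME-c. (Thm.~\ref{thm:main})\\ \hline
Weighted cost, one clock & not studied here & undecidable (Thm.~\ref{thm:undec})\\ \hline
\end{tabular}
\end{table}

\section{Characterization}\label{sec:charac}

We first describe the outcomes of $\eps$-SPEs by a labeling of the states. We then prove that the relevant labeling can be written with exponentially many bits.

\paragraph{Credible labelings}
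The label of a state is meant to contain the times before which its owner can credibly be kept from arriving.

\begin{defi}[Labeling, safe and consistent plays]
A \emph{labeling} $\Lambda$ assigns to each $s\in S$ a downward closed set $\Lambda(s)\subseteq\R\cup\{\infty\}$ that is empty or contains $t(s)$. With respect to $\Lambda$, a play $\rho$ is
\begin{itemize}
\item \emph{$(i,\theta)$-safe} if $\theta\le T_i(\rho)$ and $\theta\in\Lambda(\rho_k)$ whenever $\rho_k\in S_i$;
\item \emph{consistent} if it is $(j,T_j(\rho)-\eps)$-safe for every $j\in\Pi$.
\end{itemize}
For $s\in S_i$, let $\Phi(\Lambda)(s)$ be the set of all $\theta$ such that every successor of $s$ is the start of a consistent $(i,\theta)$-safe play. The labeling $\Lambda$ is \emph{credible} if $\Lambda(s)\subseteq\Phi(\Lambda)(s)$ for all $s$.
\end{defi}

Safety is preserved when $\theta$ decreases. Each state $u$ of a consistent play has a nonempty label, which therefore contains $t(u)$. With~\eqref{eq:suffix}, it follows that safety and consistency pass to suffixes. It also follows that a consistent play $\rho$ is $(i,t(\rho_0))$-safe, so that $\Phi(\Lambda)$ is a labeling. The operator $\Phi$ is monotone for pointwise inclusion.

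\begin{thm}[Characterization]\label{thm:charac}
A play is the outcome of an $\eps$-SPE if and only if it is consistent with respect to some credible labeling.
\end{thm}

\begin{proof}
For $s\in S_i$, let $\Lambda(s)$ be the set of $\theta$ such that from every successor of $s$ some $\eps$-SPE holds $i$ to $\theta$. This is a labeling. Let $\sigma$ be an $\eps$-SPE with outcome $\rho$ that holds $j$ to $\theta$. If $\rho_k\in S_j$ and $s'$ is a successor of $\rho_k$, then $\sigma_{\restriction\rho_{\le k}}$ is an $\eps$-SPE from $s'$, and it holds $j$ to $\theta$ by~\eqref{eq:suffix}. Hence $\rho$ is $(j,\theta)$-safe. Taking $\theta=T_j(\rho)-\eps$ shows that all outcomes of $\eps$-SPEs are consistent. The same observation for arbitrary $\theta$ then shows that $\Lambda$ is credible.

Conversely, let $\Lambda$ be credible. A \emph{plan} is a consistent play $\rho$ together with thresholds $\theta_j\ge T_j(\rho)-\eps$ such that $\rho$ is $(j,\theta_j)$-safe for all $j$. The first plan is the given play, with $\theta_j=T_j(\rho)-\eps$. The profile $\sigma$ always follows the current plan. Suppose that the owner $i$ of a state $u$ leaves the plan by moving to $u'$. Since $\theta_i\in\Lambda(u)\subseteq\Phi(\Lambda)(u)$, there is a consistent $(i,\theta_i)$-safe play $\rho'$ from $u'$. It becomes the new plan, with thresholds
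\[
\theta'_i=\max\bigl(\theta_i,T_i(\rho')-\eps\bigr)\qquad\text{and}\qquad\theta'_j=T_j(\rho')-\eps\quad(j\ne i).
\]
Consider any history, its current plan $(\rho,(\theta_j)_j)$, and a player $i$ who has not yet arrived. Following $\sigma$ costs him $T_i(\rho)\le\theta_i+\eps$. As long as he is the only one to deviate, his threshold does not decrease. If he arrives at some state $u$, then $t(u)$ is his arrival time on the plan in force at $u$, so $t(u)\ge\theta_i$. Players who have already arrived are indifferent. Thus $\sigma$ is an $\eps$-SPE.
\end{proof}

\paragraph{Timed automorphisms}
A \emph{timed automorphism} is an increasing bijection $\pi$ of $\R$ with $\pi(z+1)=\pi(z)+1$ for all $z$. We let it fix $\pm\infty$ and act on states through their dates. All translations are timed automorphisms. Moves only compare differences of dates with integers. Hence $\pi$ preserves $S$ and maps plays to plays, and $T_j(\pi\rho)=\pi(T_j(\rho))$.

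The orbits of $S$ are called \emph{regions}. Two states lie in the same region if and only if they have the same $\ell$ and $I$, and their clock values are region equivalent in the sense of~\cite{AD94}. So the number $N$ of regions is at most exponential, and the region graph can be built in exponential time. Put $q_0=|X|+1$. In each region we fix a \emph{representative} with time $0$ and dates in $\grid{q_0}$.

A labeling is \emph{invariant} if $\Lambda(\pi s)=\pi(\Lambda(s))$ for all $\pi$ and $s$. In that case, as $\eps$ is an integer, $\pi$ maps consistent $(i,\theta)$-safe plays to consistent $(i,\pi(\theta))$-safe plays. Therefore $\Phi$ preserves invariance.

A label is $\emptyset$, $\R$, $\R\cup\{\infty\}$, or a \emph{half-line} $(-\infty,b)$ or $(-\infty,b]$ with $b\in\R$. In an invariant labeling, the endpoint $b$ differs by an integer from a date of the state. Otherwise some automorphism would fix the state and move $b$. Conversely, any choice of labels of this form at the representatives extends to a unique invariant labeling, and this is how invariant labelings are given to algorithms.

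For $B\in\N$, we call $\Lambda$ \emph{$B$-bounded} if it is invariant and every half-line $\Lambda(s)$ has its endpoint at most $t(s)+B$. There are only finitely many $B$-bounded labelings.

\begin{example}
In Example~\ref{ex:first} with $c=\eps=0$, the largest credible label of $s_0$ is $(-\infty,1]$. If the edge with guard $x>1$ is deleted, it becomes $\R$. Player 2 can then threaten any finite delay, but he cannot keep player 1 from arriving.
\end{example}

\paragraph{Stretching and shrinking plays}
Put $K=(N+1)(M+4)$. Every time window of length $K$ contains a piece of the play that can be repeated or removed.

\begin{lemma}\label{lem:splice}
Let $\rho$ be a play and $\alpha\ge t(\rho_0)$, and suppose that some state of $\rho$ has time greater than $\alpha+K$. There are positions $1\le a\le b$ and an automorphism $\pi$, with $\pi(z)\ge z+1$ for all $z\in\R$, such that
\[
\rho^+=\rho_{<b}\,\pi(\rho_{\ge a})\qquad\text{and}\qquad\rho^-=\rho_{<a}\,\pi^{-1}(\rho_{\ge b})
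\]
are plays, $I(\rho_a)=I(\rho_b)$, $t(\rho_{b-1})\le\alpha+K$, and $\alpha<\pi^{-1}(t(\rho_b))\le t(\rho_a)$.
\end{lemma}

\begin{proof}
Choose $N+1$ open intervals of length $M+2$ in $(\alpha,\alpha+K)$, at distance at least $2$ from each other. Suppose that one of them contains no time $t(\rho_k)$. Then some move from $\rho_{a-1}$ to $\rho_a$ jumps over it. All clocks still exceed $M$ if the delay of this move is changed by $\pm1$, so the same edge then leads to the translate of $\rho_a$ by $\pm1$. Take $b=a$ and $\pi(z)=z+1$.

Otherwise, pick one state of $\rho$ in each interval. Two of them lie in the same region, say $\rho_b=\pi(\rho_a)$ with $a<b$. For $t=t(\rho_a)$ we have $\pi(t)\ge t+2$. Hence, for $z\in[t+k,t+k+1)$ with $k\in\Z$, we get $\pi(z)\ge t+k+2>z+1$.
\end{proof}

The next lemma says that a sufficiently long punishment can be made arbitrarily long.

\begin{lemma}[Stretching]\label{lem:stretch}
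Let $\Lambda$ be $B$-bounded. Let $\rho$ be consistent and $(i,\theta)$-safe for a real $\theta>t(\rho_0)+(n+1)(K+B+\eps)$. Then for every real $\theta'$ there is a consistent $(i,\theta')$-safe play from $\rho_0$.
\end{lemma}

\begin{proof}
It suffices to obtain $\theta'=\theta+1$ and iterate. There are only $n$ arrival times, so we can choose $\alpha\ge t(\rho_0)$ such that $(\alpha,\alpha+K+B+\eps]$ lies below $\theta$ and contains no $T_j(\rho)$. Call a state $u$ of $\rho$ \emph{early} if $t(u)\le\alpha+K$. Boundedness has two consequences.
\begin{enumerate}
\item[(a)] If $u\in S_i$ is early, then $\R\subseteq\Lambda(u)$, because $\Lambda(u)$ contains $\theta>t(u)+B$.
\item[(b)] If $u\in S_j$ is early and $\R\not\subseteq\Lambda(u)$, then $T_j(\rho)\le t(u)+B+\eps$, and hence $T_j(\rho)\le\alpha$.
\end{enumerate}
If all states are early, then $T_i(\rho)=\infty$, and $\rho$ itself is $(i,\theta+1)$-safe by (a).

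Otherwise, apply Lemma~\ref{lem:splice}. The suffix $\pi(\rho_{\ge a})$ of $\rho^+$ is consistent and $(i,\pi(\theta))$-safe. By~\eqref{eq:suffix}, only the labels along the prefix $\rho_{<b}$ remain to be checked. Let $u\in S_j$ be a state of this prefix, and note that it is early. The same players arrive in $\rho$ and $\rho^+$, so $T_j(\rho^+)-\eps\in\Lambda(u)$ if $\R\subseteq\Lambda(u)$. If not, then by (b) player $j$ arrives before position $a$, and $T_j(\rho^+)=T_j(\rho)$. Thus $\rho^+$ is consistent.

Player $i$ does not arrive in $\rho_{<b}$, so $T_i(\rho^+)\ge\pi(\theta)$. By (a), $\rho^+$ is $(i,\pi(\theta))$-safe, and $\pi(\theta)\ge\theta+1$.
\end{proof}

\begin{lemma}[Shrinking]\label{lem:shrink}
Let $\Lambda$ be invariant, let $\rho$ be consistent, and let $\beta\ge t(\rho_0)$ be real. There is a consistent play $\rho'$ from $\rho_0$ such that $T_j(\rho')\in(\beta,\beta+K]$ if $\beta<T_j(\rho)<\infty$, and $T_j(\rho')=T_j(\rho)$ otherwise. If $\rho$ is $(i,\theta)$-safe with $\theta\le\beta$ or $\theta=\infty$, then so is $\rho'$.
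\end{lemma}

\begin{proof}
Suppose that some finite arrival time exceeds $\beta+K$, and apply Lemma~\ref{lem:splice} with $\alpha=\beta$. Since $I(\rho_a)=I(\rho_b)$, the same players arrive in $\rho$ and $\rho^-$. Arrival times up to $\beta$ are unchanged. The other finite ones stay above $\beta$ and do not increase, and those above $\beta+K$ drop by at least $1$.

The suffix $\pi^{-1}(\rho_{\ge b})$ is consistent and labels are downward closed, so $\rho^-$ is consistent. All states of this suffix have time above $\beta$, so their labels contain $\beta$. This preserves safety for $\theta\le\beta$. For $\theta=\infty$, note that a consistent play is $(i,\infty)$-safe exactly when $T_i=\infty$. Finitely many repetitions give $\rho'$.
\end{proof}

\paragraph{Existence of a bounded fixpoint}
Put $f(B)=(n+1)(K+B+\eps)+M+1$ and $B^*=f^N(0)$. Then $B^*\le(n+1)^Nf(0)$, so $B^*$ has at most exponentially many bits.

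\begin{lemma}\label{lem:step}
If $\Lambda$ is $B$-bounded, then $\Phi(\Lambda)$ is $f(B)$-bounded.
\end{lemma}

\begin{proof}
Let $s\in S_i$, and suppose that $\Phi(\Lambda)(s)$ contains a real $\theta>t(s)+f(B)$. Let $\theta'\in\R$. By Lemma~\ref{lem:stretch}, every successor of $s$ with delay at most $M+1$ starts a consistent $(i,\theta')$-safe play. Any other successor is a forward translate of a successor with delay $M+1$, and forward translations preserve consistency and $(i,\theta')$-safety. Hence $\R\subseteq\Phi(\Lambda)(s)$.
\end{proof}

\begin{prop}\label{prop:fix}
There is a greatest credible labeling $\Lambda^*$, and it is $B^*$-bounded.
\end{prop}

\begin{proof}
Let $\Lambda_0(s)=\R\cup\{\infty\}$ for all $s$, and $\Lambda_{k+1}=\Phi(\Lambda_k)$. These labelings are invariant and decreasing, and by monotonicity they contain every credible labeling. Let $U_k$ be the set of regions on which the labels of $\Lambda_k$ contain $\R$.

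Suppose that $\Lambda_k$ is $B$-bounded. Then $\Lambda_{k+1}$ is $f(B)$-bounded by Lemma~\ref{lem:step}. If $U_{k+1}=U_k$, it is even $B$-bounded, since each of its half-lines lies in the corresponding half-line of $\Lambda_k$. Now $\Lambda_0$ is $0$-bounded and $U_k$ shrinks at most $N$ times, so all $\Lambda_k$ are $B^*$-bounded. There are finitely many such labelings. The sequence therefore reaches a fixpoint, which is $\Lambda^*$.
\end{proof}

\section{Complexity of the constraint problem}\label{sec:compl}

We first prove our main result. We then turn to Nash equilibria and to weighted costs.

\begin{thm}\label{thm:main}
The constraint problem for $\eps$-SPEs is NEXPTIME-complete. It is NEXPTIME-hard even to decide whether a timed game with three players has an SPE.
\end{thm}

\paragraph{NEXPTIME membership}
The proof of Proposition~\ref{prop:fix} gives only a doubly exponential bound on the number of iterations. We therefore guess a labeling and verify that it is credible. The plays needed for this may be too long to write down, so we guess only their arrival times. Put $q=4q_0(n+1)$.

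\begin{lemma}\label{lem:path}
Let $\Lambda$ be an invariant labeling, $s$ a state, $i$ a player, $\theta\in\R\cup\{\infty\}$, and $T\in(\R\cup\{\infty\})^n$. Suppose that all finite numbers in these data lie in $\grid q$ and have exponentially many bits. One can decide, in time exponential in the size of the game, whether there is a consistent $(i,\theta)$-safe play from $s$ with arrival times $T$.
\end{lemma}

\begin{proof}
Reject unless $\theta\le T_i$ and $T_j\ge t(s)$ for all $j$, with $T_j=t(s)$ for $j\in I(s)$. Let $I^*=\{j\mid T_j<\infty\}$, and let $t^*$ be the maximum of $t(s)$ and the $T_j$ with $j\in I^*$. On a play with arrival times $T$, the first state with $I=I^*$ has time $t^*$. From that state on, the requirements are that $I$ remains $I^*$, that labels are nonempty, and that they contain $\infty$ when the owner is not in $I^*$. These conditions depend only on regions. A search in the region graph finds the \emph{final} regions, from which they can be met forever.

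It remains to find the prefix. Give each state a \emph{waiting copy}, and split each move into three parts: passing to the copy, finitely many delays of length at most $1$ between copies, and taking an edge without delay. Call a state or copy $u$ \emph{admissible} if
\begin{itemize}
\item $t(u)\le T_j$ for all $j\notin I(u)$, and $t(u)\ge T_j$ for all $j\in I(u)$;
\item in case $u$ is not a copy and $j$ is its owner, $T_j-\eps\in\Lambda(u)$, and also $\theta\in\Lambda(u)$ if $j=i$.
\end{itemize}
Edges now take no time, so the first condition forces every arrival of a player $j$ to happen exactly at $T_j$. We thus look for an admissible path from $s$ to a state of time $t^*$ in a final region.

Let $H$ be the group of automorphisms that fix $\grid q$ pointwise. It preserves steps, admissibility, the source and the set of destinations, so we may search among $H$-orbits. The orbit of $u$ is given by its \emph{level} $m=\lfloor t(u)\rfloor$ and its \emph{type}, which is the orbit of the translate $u-m$. A type consists of the discrete part of $u$, the position of each date relative to $\grid q\cap[-M,1]$, and the order of the fractional parts of the dates. There are exponentially many types.

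A step raises the level by $0$ or $1$. By translation invariance, these two kinds of steps are described by Boolean matrices $A_0$ and $A_1$ over types that do not depend on the level. They are computed as in the region construction. Since $\Lambda(u+m)=\Lambda(u)+m$, each type is admissible on an interval of levels, whose ends are computed by subtraction and rounding.

The levels from $\lfloor t(s)\rfloor$ to $\lfloor t^*\rfloor$ thus split into exponentially many blocks, on each of which the set of admissible types is constant. A block $[m,m']$ is crossed according to the matrix $A_0^*(A_1A_0^*)^{m'-m}$, where $A_0,A_1$ are restricted to the admissible types and ${}^*$ denotes reflexive transitive closure. We compute this matrix by repeated squaring and join consecutive blocks with $A_1$. All this takes exponential time.
\end{proof}

Let $\Lambda$ be $B^*$-bounded. For each representative $s$ with $\Lambda(s)\neq\emptyset$, define a \emph{test value}
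\[
\theta_s=\begin{cases}
\max\Lambda(s)&\text{if this maximum exists (it may be $\infty$),}\\
b-\frac1{2q_0}&\text{if $\Lambda(s)=(-\infty,b)$ with $b\in\R$,}\\
f(B^*)+1&\text{if $\Lambda(s)=\R$.}
\end{cases}
\]
The \emph{test successors} of $s$ are its successors with delay in $[0,M+1]\cap\grid{4q_0}$. Let $\beta$ be the maximum of $f(B^*)+1$ and the finite endpoints of the intervals $J_i$.

\begin{defi}[Witness]
A \emph{witness} consists of a $B^*$-bounded labeling $\Lambda$, a vector $T^0\in J_1\times\dots\times J_n$, and a vector $T^{s,s'}$ for each representative $s$ with $\Lambda(s)\ne\emptyset$ and each test successor $s'$ of $s$. All finite entries of these vectors lie in $[0,\beta+K]\cap\grid q$. We require that
\begin{itemize}
\item some consistent play from $s_0$ has arrival times $T^0$;
\item some consistent $(i,\theta_s)$-safe play from $s'$ has arrival times $T^{s,s'}$, where $i$ owns $s$.
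\end{itemize}
\end{defi}

\begin{prop}\label{prop:witness}
An instance of the constraint problem is positive if and only if it has a witness.
\end{prop}

\begin{proof}
For a positive instance take $\Lambda=\Lambda^*$. Theorem~\ref{thm:charac} and the credibility of $\Lambda^*$ provide the required plays, up to the restriction on their arrival times. Lemma~\ref{lem:shrink} brings their finite arrival times into $[0,\beta+K]$. Between consecutive points of $\grid{4q_0}$ lie $n$ points of $\grid q$. So for each play, some automorphism that fixes $\grid{4q_0}$ pointwise moves all its finite arrival times into $\grid q$. Both operations preserve the first state, consistency, $(i,\theta_s)$-safety, and membership in the intervals $J_j$.

Conversely, consider a witness. By Theorem~\ref{thm:charac} and invariance, it suffices to show that $\Lambda(s)\subseteq\Phi(\Lambda)(s)$ for each representative $s$ with a nonempty label. Any successor of $s$ with delay at most $M+1$ is mapped to a test successor by an automorphism that fixes $\grid{2q_0}$ pointwise, and hence fixes $s$ and $\theta_s$. The other successors are forward translates of those with delay $M+1$. Therefore $\theta_s\in\Phi(\Lambda)(s)$. By Lemma~\ref{lem:step}, if $\Phi(\Lambda)(s)$ is a half-line, its endpoint lies in $\grid{q_0}$ and is at most $f(B^*)$. In each of the three cases that define $\theta_s$, this gives $\Lambda(s)\subseteq\Phi(\Lambda)(s)$.
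\end{proof}

A witness has exponential size. By Lemma~\ref{lem:path} it can be checked in exponential time, using $\theta=0$ for the play from $s_0$. This proves membership in NEXPTIME.

\paragraph{NEXPTIME-hardness}
We reduce from Succinct 3SAT, which is NEXPTIME-complete~\cite{PY86,Pap94}. The input is a circuit that describes a 3CNF formula $\varphi$ with variables $1,\dots,v$ and clauses $1,\dots,w$: given $e$ in binary, it returns the literals of clause $e$. The question is whether $\varphi$ is satisfiable.

We first build a three-player game on a graph of exponential size, and then simulate it by a timed game of polynomial size. Every edge of the graph lasts one time unit, except for two \emph{free} edges, whose duration is any nonnegative real chosen by the owner of their source. Arrival times are counted from the vertex under discussion. A vertex is a target only where we say so.

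The first gadget doubles a deadline. From $c_0$, a path of two edges leads to a sink in $F_1\cap F_2$. For $k\ge1$, player 3 owns $c_k$ and chooses between two branches, one for each pair $(j,i)\in\{(1,2),(2,1)\}$. Each branch has its own vertices and is of the form
\[
c_k\to u_1\to u_2\to u_3\to u_4\to\text{a sink in }F_i .
\]
Player $j$ owns $u_1$ and player $i$ owns $u_3$. Both vertices have a second edge, to $c_{k-1}$. Player 3 owns $u_2$ and $u_4$, which have self-loops, and $u_4\in F_j$. Put $C_k=2^{k+2}-2$, so that $C_k=2C_{k-1}+2$.

\begin{lemma}\label{lem:double}
For each $i\in\{1,2\}$, the largest cost of player $i$ in an SPE from $c_k$ is $C_k$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. Let $k\ge1$ and $C=C_{k-1}$. By induction, in any SPE the owner of $u_1$ or $u_3$ arrives within $C+1$ time units of a visit to this vertex, as he could move to $c_{k-1}$. If the outcome leaves the branch at $u_1$, both players arrive by time $C+2$. Otherwise it reaches $u_3$ before $j$ arrives, hence by time $C+1$, and both arrive by time $2C+2$.

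To attain this value for $i$, let player 3 choose the branch $(j,i)$. Players 1 and 2 stay on whichever branch is chosen. Player 3 uses the loops so that $u_3$ comes $C$ time units after $u_1$, and the sink comes $C+1$ time units after $u_3$. A player who moves to $c_{k-1}$ is answered by an SPE in which he needs $C$ more time units, so he gains nothing. Player 3 never arrives and is indifferent. By Lemma~\ref{lem:oneshot}, this is an SPE.
\end{proof}

Let $p_1<\dots<p_v$ be the first $v$ primes. As $p_v\le(v+1)^2$, their product is at most $2^m$ for $m=2v^2$. An integer $z\ge1$ encodes the assignment in which variable $k$ is true if and only if $p_k$ divides $z$. Let $Z_e$ be the set of $z\ge1$ whose assignment satisfies clause $e$. Membership in $Z_e$ depends only on $z$ modulo $P_e$, the product of the primes of the variables of $e$. Also let $Z_0=\{1,2,\dots\}$ and $P_0=1$. Then $\varphi$ is satisfiable if and only if the sets $Z_e$ have a common element, and in that case they have one that is at most $2^m$.

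Put $g(0)=3$, and $g(e)=2$ for $e\ge1$. We add the following vertices, for $g\in\{2,3\}$ and $0\le e\le w$.
\begin{itemize}
\item The vertex $o_g\in F_1$ belongs to player 1. It has a single edge, which is free, to a sink in $F_g$.
\item The vertex $a_e$ belongs to player $g(e)$. It has edges to $o_{g(e)}$ and to $b_e$.
\item The vertex $b_e$ belongs to player 1. It has edges to $d_{e,1}$ and to every $a_{e'}$ with $g(e')\ne g(e)$. The vertex $b_0$ also has an edge to $c_m$.
\item The vertices $d_{e,1},\dots,d_{e,3P_e}$ form a cycle and belong to player $5-g(e)$. For each $z\in Z_e$ with $z\le P_e$, there is an edge from $d_{e,3z}$ to a sink in $F_1\cap F_{g(e)}$.
\end{itemize}
The paths from $d_{e,1}$ to the last sink have exactly the lengths $3z$ with $z\in Z_e$.

The edges from $b_e$ to $a_{e'}$ let player 1 compare his waiting times in different cycles. Players 2 and 3 ensure that no equilibrium outcome from $a_e$ uses these edges.

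\begin{lemma}\label{lem:sat}
If $\varphi$ is satisfiable, some SPE from $a_0$ has $T_1\ge5$. If some SPE from $a_0$ has $T_1>1$, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $z\le2^m$ belong to all $Z_e$. After every history, let the players move from $a_e$ to $b_e$ and from $b_e$ to $d_{e,1}$, and let the owner of the cycle reach the sink $3z$ steps after entering it. Let the free edges last $3z+1$. From $c_m$, play an SPE with $T_1=C_m\ge3z$.

We check one-shot deviations. At $a_e$, both moves cost the owner $3z+2$. At $b_e$, player 1 pays $3z+1$, while his other moves cost $3z+3$ or $1+C_m$. The owners of the cycles and of the vertices $o_g$ are indifferent. So this is an SPE, and $T_1=3z+2\ge5$.

For the second claim, consider any SPE from any $a_e$. Player $g(e)$ can secure a finite cost by moving to $o_{g(e)}$, so he arrives in the outcome. The same holds for the owner of every $a_{e'}$ that the outcome visits. No play from $a_e$ visits both $F_2$ and $F_3$, and no play from $c_m$ visits $F_3$. Hence the outcome does not move from $b_e$ to some $a_{e'}$ or to $c_m$, and it does not stay in the cycle forever. Either it goes to $o_{g(e)}$ and $T_1=1$, or $T_1=3z+2$ for some $z\in Z_e$. Let $W_e\subseteq Z_e$ be the set of those $z$ that arise in this way.

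Let $z\in W_e$ and $g(e')\ne g(e)$. Player 1 does not gain by moving from $b_e$ to $a_{e'}$, so some SPE from $a_{e'}$ has $T_1\ge3z$. Thus $W_{e'}$ contains an integer $z'$ with $3z'+2\ge3z$, that is, with $z'\ge z$. Likewise, the edge to $c_m$ and Lemma~\ref{lem:double} give $3z\le C_m$ for all $z\in W_0$.

By assumption $W_0$ is nonempty, so it has a maximum $z$. For each clause $e$ we find $z'\in W_e$ and then $z''\in W_0$ with $z\le z'\le z''\le z$. So $z$ lies in every $Z_e$.
\end{proof}

Finally, add a start vertex owned by player 1. It has an edge to $a_0$, and a path of three edges that visits $F_3$ after the first edge and ends in a sink in $F_1$. We have $T_3\le1$ exactly when player 1 takes this path, at cost $3$. By Lemma~\ref{lem:sat},
\begin{equation}\label{eq:start}
\varphi\text{ is satisfiable}\iff\text{some SPE from the start vertex has }T_3\le1 .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
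The vertices have binary names of a common polynomial length. Owners, targets and edges are computable in polynomial space, since the $k$-th prime can be found by counting and trial division. So there is a polynomial-space machine with a binary tape that performs one move as follows. Next to the name of the current vertex it writes an arbitrary word of the same length; this is its only nondeterminism. It replaces the name by this word if the word names a successor, and by the name of the least successor otherwise. It then clears the rest of the tape. It halts in a control state that records the owner and the target sets of the new vertex, and whether it is $o_2$ or $o_3$. Let $D$ be an exponential bound on its running time.

The timed game keeps the control state and the head position in its location. It has a clock $y$, and a clock $x_k$ for each tape cell. At the beginning of a machine step, $y=0$, and $x_k=0$ if and only if cell $k$ holds $0$. The step waits until $y=1$ and then passes through a chain of edges, all guarded by $y=1$. The $k$-th edge reads cell $k$ by testing $x_k=1$ or $x_k>1$, and resets $x_k$ if the new content is $0$. The last edge resets $y$. We give the start vertex the name $0\cdots0$.

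With one more clock, each run of the machine is padded by idle steps to last exactly $D$. All locations of a run belong to the owner of the current vertex. Only the first one can be a target, for the same players as this vertex. A vertex $o_g$ is implemented directly, by a location with an unguarded edge to a sink. This timed game is built in polynomial time, and all its reachable states have successors.

Up to the factor $D$, the two games have the same arrival times in SPEs. Indeed, given an SPE of the timed game, represent each history of the graph by a timed history, run by run. Follow the SPE during the run if this yields the required successor, and write the name of that successor otherwise. The induced profile on the graph has corresponding outcomes in all subgames. Each of its one-shot deviations is a deviation of the same player in the timed game, so it is an SPE. Conversely, given an SPE on the graph, rank the finitely many words available in a run by their cost to the owner, with the name of the prescribed successor first. Let the owner always continue the best word that is still possible. Lemma~\ref{lem:oneshot} shows that this is an SPE of the timed game.

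Now add a new initial location owned by player 3. One edge, with guard $y=0$, starts the simulation. Another, with guard $y>D$, leads to a sink in $F_3$. No SPE takes the second edge, because a shorter delay would be better. The first edge is a best move exactly when it is followed by $T_3\le D$. By~\eqref{eq:start}, the timed game has an SPE if and only if $\varphi$ is satisfiable.
\end{proof}

Applying the same simulation to $c_k$ with $k=2^b$ gives the doubly exponential costs announced in the introduction.

\paragraph{Nash equilibria}
When threats need not be credible, the labeling comes from zero-sum games, as on finite graphs~\cite{BDS13}. We use the known fact that deciding the winner of a two-player turn-based timed reachability game is EXPTIME-complete~\cite{HK99,JT07}.

\begin{thm}\label{thm:ne}
The constraint problem for $\eps$-NEs is EXPTIME-complete.
\end{thm}

\begin{proof}
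Let $\Lambda(s)$ be the set of $\theta$ to which some profile holds the owner of $s$ from $s$. This is an invariant labeling, and outcomes of $\eps$-NEs are consistent by~\eqref{eq:suffix}. Conversely, a consistent play $\rho$ is the outcome of an $\eps$-NE: if player $j$ is the first to deviate, at $\rho_k$, the others switch to a profile that holds him to $T_j(\rho)-\eps$ from $\rho_k$.

Let $\beta$ now be the maximum of $0$ and the finite endpoints of the $J_i$. As in Proposition~\ref{prop:witness}, it suffices to try the vectors $T\in J_1\times\dots\times J_n$ with finite entries in $[0,\beta+K]\cap\grid q$. There are exponentially many. For each of them, run the search of Lemma~\ref{lem:path} from $s_0$ with $\theta=0$. Only exponentially many levels occur, so each orbit can be tested for admissibility separately. This needs tests $\theta'\in\Lambda(u)$, which are trivial if the owner of $u$ has arrived. Otherwise such a test fails exactly when he can force his arrival strictly before $\theta'$. This is a timed reachability game with one more clock and constants of polynomial length. The whole procedure takes exponential time.

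For hardness, take a two-player reachability game and let $F_2=\emptyset$. There is an NE with $T_1=\infty$ if and only if player 2 can prevent player 1 from arriving.
\end{proof}

\paragraph{Weighted timed games}
In a \emph{weighted} timed game, each location has a rate in $\N^n$ and each edge has a weight in $\N^n$. A move costs its delay times the rate of the location, plus the weight of the edge. Player $i$ pays the $i$-th component of the total up to his arrival, and $\infty$ if he never arrives. Locations may be \emph{urgent}, which means that only the delay $0$ is allowed there. Urgency could also be enforced by a second clock.

\begin{thm}\label{thm:undec}
The constraint problem for SPEs is undecidable for weighted timed games with three players and one clock.
\end{thm}

\begin{proof}
We first restate the behavior of a two-counter machine. Let $Q$ be a finite set whose elements each have finitely many \emph{rules}. A rule $r$ is a pair $(\kappa_r,Q_r)$ with $\kappa_r\in\{\frac13,\frac12,1,2,3\}$ and $Q_r\subseteq Q$. It \emph{applies} to $\xi\in[0,1]$ if $\kappa_r\xi\le1$. There is also a \emph{final} rule $(1,\emptyset)$, which applies only to $\xi=1$. Let $V\subseteq Q\times[0,1]$ be the largest set with the following property:
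\begin{itemize}
\item[$(*)$] for each $(p,\xi)\in V$, some rule $r$ of $p$ applies to $\xi$ and satisfies $Q_r\times\{\kappa_r\xi\}\subseteq V$.
\end{itemize}
Given a deterministic two-counter machine, encode the counter values $k,l$ by $\xi=2^{-k}3^{-l}$. Let $Q$ consist of its instructions and of elements $h_A$ for $\emptyset\ne A\subseteq\{2,3\}$.
\begin{itemize}
\item $h_A$ has the final rule and the rules $(\kappa,\{h_A\})$ for $\kappa\in A$. Thus, for $\xi>0$, we have $(h_A,\xi)\in V$ if and only if $1/\xi$ is a product of elements of $A$.
\item An increment of the first counter, followed by $p'$, has the rule $(\frac12,\{p'\})$.
\item An instruction that goes to $p'$ if the first counter is zero, and otherwise decrements it and goes to $p''$, has the rules $(1,\{p',h_{\{3\}}\})$ and $(2,\{p'',h_{\{2,3\}}\})$.
\item The second counter is treated in the same way, with $2$ and $3$ exchanged.
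\item The halting instruction $p$ has only the rule $(2,\{p\})$, so that $(p,\xi)\notin V$ for $\xi>0$.
\end{itemize}
The elements $h_A$ force the correct branch at every test. Hence, for the initial instruction $p_0$, we have $(p_0,1)\in V$ if and only if the machine does not halt from empty counters.

The game has a clock $x$, a sink that is the only target of all three players, and the following locations for each $p\in Q$ and each rule $r$ of $p$. We put $w_r=6/\kappa_r\le18$. Weights that are not shown are zero.
\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
Location & Owner & Rate & Edges\\ \hline\hline
$A_p$ & 1 & urgent & to the sink, weight $(6,0,0)$; to $B_p$\\ \hline
$B_p$ & 2 & urgent & to $O$, weight $(6,18,0)$; to $C_p$\\ \hline
$O$ & 2 & $(0,6,0)$ & if $x=1$, to the sink\\ \hline
$C_p$ & 1 & $(6,0,0)$ & if $x=1$, reset $x$ and go to $D_r$ for a rule $r$ of $p$\\ \hline
$D_r$ & 1 & $(w_r,0,0)$ & if $x\le1$ ($x=1$ for the final rule), to $E_r$\\ \hline
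$E_r$ & 3 & urgent & \emph{agree}: to $G_r$, weight $(0,24-w_r,1)$\\
 & & & \emph{refuse}: to the sink, weight $(13,0,1)$\\
 & & & \emph{challenge} $p'\in Q_r$: to $A_{p'}$, weight $(7,0,0)$\\ \hline
$G_r$ & 2 & $(0,w_r,0)$ & if $x=1$, to the sink\\ \hline
\end{tabular}
\end{center}
We claim that $(p,\xi)\in V$ if and only if some SPE from $A_p$ with $x=\xi$ costs player 3 at least $1$. A play from there that reaches $E_r$ with $x=\eta$ and then agrees has the costs
\[
\bigl(6(1-\xi)+w_r\eta,\ \ 24-w_r\eta,\ \ 1\bigr).
\]
Player 1 can secure the cost $6$ at $A_p$, and player 2 can secure $24-6\xi$ at $B_p$.

Consider an SPE that costs player 3 at least $1$. Its outcome costs player 1 at most $6$, so it neither refuses nor challenges, and it must agree at some $E_r$. The options of players 1 and 2 give $w_r\eta\le6\xi$ and $w_r\eta\ge6\xi$. Hence $\eta=\kappa_r\xi$, and $r$ applies to $\xi$. No challenge helps player 3, so for each $p'\in Q_r$ some SPE from $A_{p'}$ with $x=\eta$ costs him at least $1$. The set of pairs that admit such an SPE thus satisfies $(*)$, and is contained in $V$.

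Conversely, select a rule as in $(*)$ for each pair in $V$. We define a profile in terms of the pair $(p,\xi)$ at the last visit to a location $A_p$.
\begin{itemize}
\item If $(p,\xi)\in V$, the players go to $E_r$ for the selected rule $r$, with $\eta=\kappa_r\xi$, and player 3 agrees. If $(p,\xi)\notin V$, player 1 goes to the sink.
\item At every other visit to a location $E_r$, with $x=\eta$, player 3 challenges some $p'\in Q_r$ with $(p',\eta)\notin V$. If there is none, he refuses.
\item At every other visit to $D_r$, player 1 takes the shortest delay. At every other visit to $C_p$ or $B_p$, the owner takes a best one of his finitely many moves, given the later choices.
\end{itemize}
From $A_p$, this profile always costs player 1 exactly $6$. It costs player 3 exactly $1$ if $(p,\xi)\in V$, and $0$ otherwise. So the choices of player 3 are optimal. From $E_r$ on, player 1 pays $13$ whenever player 3 does not agree. Hence his choices at $A_p$, $C_p$ and $D_r$ are optimal too. If $(p,\xi)\in V$, both moves at $B_p$ cost player 2 exactly $24-6\xi$. By Lemma~\ref{lem:oneshot} the profile is an SPE, which proves the claim.

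Add an initial location of rate zero that leads to $A_{p_0}$ when $x=1$. Some SPE costs player 3 at least $1$ if and only if the machine does not halt.
\end{proof}

\section{Conclusion and future work}\label{sec:conc}

When the players of a timed game minimize their arrival times, the constraint problem is NEXPTIME-complete for SPEs and EXPTIME-complete for NEs. Decidability comes from the fact that all players measure the same time, so that timed automorphisms respect their preferences. With individual weights, the problem for SPEs is undecidable even with one clock.

Our lower bounds use three players, and the NEXPTIME-hardness proof uses an unbounded number of clocks. The exact complexity for two players, or for a fixed number of clocks, remains open. It would also be interesting to treat concurrent timed games, in which the player who proposes the shortest delay moves first.

\end{document}
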